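\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Val}{Val}

\begin{document}

\title{Entire harmonic functions of finite valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex-valued harmonic function in $\C$ which takes no value more than $N$ times. We show that if $f$ has finite lower order $\mu$, then its cluster set at $\infty$ is a union of finitely many lines and finitely many infinite arithmetic progressions of parallel lines. The number of progressions is at most an absolute constant times $1+\mu$, and there is at least one unless $f$ is a polynomial. With no hypothesis on growth, $f$ is a polynomial if and only if its cluster set is contained in finitely many lines. We also construct a harmonic function of finite valence and infinite order.
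\end{abstract}

\maketitle

\section{Introduction}

An entire analytic function which takes no value more than $N$ times is a polynomial. This paper asks what replaces that fact for complex-valued harmonic functions. A univalent harmonic function in $\C$ is affine \cite[\S 2.4]{Dur}. However, D. Bshouty, W. Hengartner and M. Naghibi-Beidokhti \cite{BHN} found that $z+\re e^z$ takes no value more than twice. So there is a class of transcendental harmonic functions of finite valence, and it has no analytic counterpart.

Most work on valence concerns harmonic polynomials. We mention the bounds of A. Wilmshurst \cite{Wil}, of D. Khavinson and G. \'Swi\c{a}tek \cite{KS}, and of E. Lundberg, Z. Rosen and T. Zhang \cite{LRZ}. Much less is known in the transcendental case. It is shown in \cite{BHN} that an entire harmonic function of finite valence is a polynomial if its dilatation $a$ is rational with $|a(\infty)|\ne1$. One difficulty is that there is no substitute for Jensen's formula: V. Stojisavljevi\'c \cite{Sto} showed that the maximum modulus does not control the number of isolated zeros.

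G. Neumann \cite{Neu1} proved that the image of the critical set and the cluster set $C(f)$ together partition the plane into regions of constant valence. She showed that $C(f)$ has empty interior if each value is taken finitely often, and she continued the study of $C(f)$ in \cite{Neu2}. For $z+\re e^z$ she found that $C(f)$ consists of equally spaced horizontal lines. One might attribute the equal spacing to the periodicity of $e^z$. Our main result, Theorem \ref{thm:main}, shows that finite valence forces it:

\smallskip\noindent
\emph{If an entire harmonic function has finite valence and finite lower order, then its cluster set is a union of finitely many lines and finitely many infinite arithmetic progressions of parallel lines.}

\smallskip\noindent
No symmetry, regularity of growth or condition on the dilatation is assumed. The number of progressions is bounded linearly in the lower order, as is the number of asymptotic values in the Denjoy--Carleman--Ahlfors theorem. The progressions need not be parallel to each other. In Example \ref{ex:grid} the valence is at most two and the cluster set is a square grid.

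We also show, for any growth, that a function of finite valence is a polynomial exactly when its cluster set lies in finitely many lines (Theorem \ref{thm:poly}). Transcendental harmonic functions which tend to $\infty$ do exist \cite{BHN,Neu1}, and it follows that all of them have unbounded valence. Finally, finite valence does not imply finite order. Theorem \ref{thm:infinite} gives a function of finite valence which grows like $\exp e^r$. Its cluster set has the form described above, but we have not been able to prove this for every function of infinite order. We leave that as a conjecture.

The proof cuts the plane into sectors along curves that $f$ maps into a fixed line. If some real linear combination of $\re f$ and $\im f$ is bounded in a sector, we get an arithmetic progression (Section \ref{sec:flat}). If none is, and the sector contains many of the curves, then $f$ must grow at a definite rate there (Section \ref{sec:ess}). There is room for only finitely many sectors of the second kind. The tools are classical: P\'olya peaks, limits of subharmonic functions, the length--area method, and Ahlfors' proof of Denjoy's conjecture.

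\section{Notation and background material}

Throughout, $f$ is a complex-valued harmonic function in $\C$. We identify the image plane with $\R^2$ and write
\[
\begin{array}{rcl}
\Val(f)&=&\sup_w\#\{z:f(z)=w\},\\
C(f)&=&\{w\in\C: f(z_n)\to w\text{ for some }z_n\to\infty\},\\
M(r,f)&=&\max_{|z|=r}|f(z)|,\\
\mu(f)&=&\liminf_{r\to\infty}\log\log M(r,f)/\log r,\\
\HH&=&\{\omega:\im\omega>0\}.
\end{array}
\]
The number $\mu(f)$ is the lower order. A \emph{projection} of $f$ is a function $L\circ f$, where $L$ is a nonzero real linear functional. A \emph{progression of lines} is a family $\{L=b+kd\}$, $k=0,1,2,\dots$, with $d\ne0$. In Sections \ref{sec:lines}--\ref{sec:main} we assume that $\Val(f)\le N<\infty$. In particular no projection is constant.

We use the following standard facts.
\begin{enumerate}
\item Let $g$ be bounded and harmonic in $\HH$ and continuous up to $\R$, with limits $c_1$ at $+\infty$ and $c_2$ at $-\infty$ along $\R$. Then, by the Poisson formula,
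\begin{equation}\label{eq:poisson}
g(\omega)=c_1+(c_2-c_1)\frac{\arg\omega}{\pi}+o(1)\qquad(\omega\to\infty).
\end{equation}
\item A level set of a nonconstant real harmonic function in $\C$ contains no closed curve. It is a locally finite union of analytic curves, each tending to $\infty$ in both directions, which cross only at critical points.
\item Let $\varphi_j$ be subharmonic in $\C$, locally uniformly bounded above, and not locally uniformly convergent to $-\infty$. Then a subsequence converges in $L^1_{loc}$ to a subharmonic function $\varphi$. Along it the Riesz measures converge weakly, and $\limsup\max_K\varphi_j\le\max_K\varphi$ for compact $K$ \cite[\S 3.2]{Hor}.
\item If a real analytic map has finite fibers on a closed disc, the number of points in these fibers is bounded \cite[Theorem 3.14]{BM}.
\end{enumerate}

We need Ahlfors' distortion theorem \cite{Nev} in the following form.

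\begin{theorem}[Ahlfors]\label{thm:ahlfors}
Let $\Omega\subset\{|z|>R\}$ be bounded by an arc of $|z|=R$ and two disjoint curves from its endpoints to $\infty$. Let $\omega$ map $\Omega$ conformally onto $\HH$, sending the arc to $[-1,1]$ and $\infty$ to $\infty$. For $r>R$ let $\sigma(r)$ be the first crosscut on $|z|=r$ which separates the arc from $\infty$, and let $r\theta(r)$ be its length. Then, for some constant $C$ and all large $r$,
\[
\min_{\sigma(r)}\log|\omega|\ge\pi\int_{2R}^r\frac{dt}{t\theta(t)}-C .
\]
\end{theorem}

\section{Preimages of lines}\label{sec:lines}

\subsection{Ends and barriers}
Given a line $\ell$ in the image plane, choose affine coordinates $(u,v)$ with $\ell=\{u=0\}$. We use the same letters for their compositions with $f$. Put $Z=f^{-1}(\ell)$, and let $H$ be an entire function with $\im H=u$. Call $\ell$ \emph{admissible} if $H'\ne0$ on $Z$ and $H$ maps each component of $Z$ onto $\R$. Each component is then a simple curve containing exactly one zero of $H$. Its two tails are called \emph{ends}; we identify two tails if one contains the other.

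The first lemma is a version of the Gross star theorem \cite{Nev}.

\begin{lemma}
In each direction, almost every line is admissible.
\end{lemma}
\begin{proof}
Discard the countably many critical levels of $u$. On the other level curves $\re H$ is strictly monotone. Choose countably many compact arcs, on which $\re H$ is constant and $u$ is strictly monotone, so that each of these curves meets one of them. Fix such an arc, a direction of travel, and $l>0$. Let $X$ be the set of levels whose curve runs from the arc to $\infty$ in that direction while $\re H$ changes by at most $l$. Since $H$ maps these curves to parallel segments of length at most $l$, their family has modulus at least $|X|/l$. A family of curves tending to $\infty$ has modulus zero. So $|X|=0$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $\ell$ be any line. Along a simple curve in $Z$ which tends to $\infty$, the function $v$ has a limit in $[-\infty,\infty]$. In a family of disjoint such curves, at most $2N$ have an infinite limit, and at most $2N$ have a given finite limit.
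\end{lemma}
\begin{proof}
If there were no limit, some value would be taken infinitely often. A curve with limit $+\infty$ takes all large values, so there are at most $N$ of these, and likewise for $-\infty$. On a curve with finite limit $b$, the function $v$ is not constant. Hence it takes all values in $(b,b+\delta)$ or all values in $(b-\delta,b)$, for some $\delta>0$. Each alternative holds for at most $N$ curves.
\end{proof}

For admissible $\ell$, an end $\gamma$ on which $v$ has a finite limit $b(\gamma)$ is called a \emph{barrier}. Note that $(0,b(\gamma))\in C(f)$.

\subsection{Sectors}
Cut two barriers $\gamma_1,\gamma_2$ at their last points on a large circle $|z|=R$ transversal to $Z$. Together with the counterclockwise arc from $\gamma_1$ to $\gamma_2$, they bound a domain $\Omega$. We call $\Omega$ a \emph{sector}, with \emph{sides} $\gamma_1,\gamma_2$, and we call the arc its \emph{base}. Changing $R$ changes $\Omega$ by a bounded set. The same construction puts the ends in a cyclic order.

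Let $\omega\in\HH$ be the conformal coordinate on $\Omega$ from Theorem \ref{thm:ahlfors}. The boundary values of $f$ on $\Omega$ are bounded. Subtracting their Poisson integral and reflecting, we can write each projection as
\begin{equation}\label{eq:rep}
L\circ f=\im F_L(\omega)+g_L(\omega).
\end{equation}
Here $g_L$ is bounded and harmonic, and $F_L$ is entire, real on $\R$, and zero at $0$. Both depend linearly on $L$. A projection is bounded in $\Omega$ exactly when $F_L=0$. We write $F_u$ for the function which belongs in the same way to $u$.

\begin{lemma}\label{lem:rays}
The function $u$ is unbounded in every sector. A sector contains finitely many ends if and only if $F_u$ is a polynomial. If the degree is $n$, there are $n-1$ ends, and along them $\arg\omega$ tends to $k\pi/n$, $1\le k\le n-1$.
\end{lemma}
\begin{proof}
The boundary values of $u$ vanish outside $[-1,1]$. So, up to a real constant,
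\[
H=F_u(\omega)+\frac1\pi\int_{-1}^1\frac{u(t)\,dt}{t-\omega},
\]
and $H$ extends to a symmetric holomorphic function in $|\omega|>1$. By admissibility $H$ is unbounded on the sides, so $F_u\ne0$.

Suppose that there are finitely many ends. Since $Z$ meets the base in finitely many points, $Z\cap\Omega$ has finitely many components. The function $H$ is one-to-one on each of them and on each side. So $H$ takes each real value finitely often in $|\omega|>1$, and by Picard's theorem it has a pole at $\infty$. Conversely, near a pole of order $n$ the set $\{\im H=0\}$ has the stated form.
\end{proof}

\begin{definition}
A sector is \emph{flat} if some projection of $f$ is bounded in it. A sector is \emph{essential} if it is not flat and contains more than $4N$ ends.
\end{definition}

These properties do not depend on $R$. By Lemma \ref{lem:rays}, a sector is flat exactly when $v-\alpha u$ is bounded in it for some real $\alpha$, and this $\alpha$ is unique.

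\subsection{Barriers and the cluster set}

\begin{lemma}\label{lem:chords}
Suppose that, for every admissible line, each bounded interval contains $b(\gamma)$ for only finitely many barriers $\gamma$. Then $C(f)$ is a locally finite union of lines. If $\ell$ is admissible and parallel to none of them, there is a map $\gamma\mapsto\lambda(\gamma)$ from the barriers onto the set of these lines, with the following properties.
\begin{enumerate}
\item $\lambda(\gamma)$ passes through $(0,b(\gamma))$.
\item If $\gamma$ lies in a sector $\Omega$ whose sides have limits different from $b(\gamma)$, then $\lambda(\gamma)\subset\overline{f(\Omega)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a closed rectangle whose sides lie on admissible lines. The corners have finitely many preimages. So, by the hypothesis, $f^{-1}(\partial Q)$ consists, outside a compact set, of finitely many disjoint curves tending to $\infty$. Along each of them $f$ has a limit in $\partial Q$. They divide a neighborhood of $\infty$ into finitely many domains, each mapped into the interior or into the exterior of $Q$. Call those of the first kind the \emph{tentacles} of $Q$. By \eqref{eq:poisson}, the cluster set of $f$ at $\infty$ within a tentacle is the segment joining the limits on its two sides. Hence $C(f)\cap\operatorname{int}Q$ is a finite union of chords of $Q$.

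If $Q\subset\operatorname{int}Q'$, then each tentacle of $Q$ lies, near $\infty$, in a tentacle of $Q'$. So a chord which meets $\operatorname{int}Q$ extends to a chord of $Q'$ contained in $C(f)$. Letting $Q'$ grow proves the first assertion.

For large $Q$ a barrier $\gamma$ lies in a tentacle. Let $\lambda(\gamma)$ be the line through the chord of this tentacle. It does not depend on $Q$, and (1) holds. Conversely, take a line in $C(f)$. For large $Q$ it is the line of a tentacle whose chord crosses $\ell$ inside $Q$. Then $u$ has opposite signs on the two sides of this tentacle near $\infty$, so $Z$ is unbounded in it. Only finitely many components of $Z$ meet a given compact set, so the tentacle contains an end of $Z$. This end is a barrier, because $f$ is bounded there.

For (2), take $Q$ large. The chord belonging to $\gamma$ meets $\ell$ only at $(0,b(\gamma))$, so the sides of $\Omega$ lie in other tentacles. Hence the tentacle containing $\gamma$ lies in $\Omega$ near $\infty$, and its chord lies in $\overline{f(\Omega)}$.
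\end{proof}

\begin{theorem}\label{thm:poly}
Let $f$ be harmonic in $\C$ with $\Val(f)\le N$. Then $f$ is a polynomial if and only if $C(f)$ is contained in finitely many lines. If $f(z)\to\infty$ as $z\to\infty$, then $f$ is a polynomial of degree at most $N$.
\end{theorem}
\begin{proof}
Suppose that $C(f)$ lies in finitely many lines. In each direction there is an admissible line which meets $C(f)$ in a finite set. By Lemma \ref{lem:ends} it has finitely many ends. So $H$ takes each real value finitely often, and it is a polynomial by Picard's theorem. Thus every projection is a polynomial. If $H$ has degree $n$, there are $2n$ ends. If $C(f)$ is empty, none is a barrier, and so $2n\le2N$.

Conversely, if $f$ is a polynomial, every admissible line has finitely many ends, and Lemma \ref{lem:chords} applies.
\end{proof}

\section{Flat sectors}\label{sec:flat}

\begin{lemma}\label{lem:strip}
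Let $H$ be holomorphic near the half-strip
\[
\Pi=\{\xi+i\eta:\xi\ge0,\ c_1\le\eta\le c_2\}.
\]
Suppose that $\im H$ has at most $N$ zeros on each horizontal half-line in $\Pi$. Then $H$ has finitely many zeros in any closed half-strip contained in the interior of $\Pi$.
\end{lemma}
\begin{proof}
After shrinking and translating $\Pi$, we may assume that $H\ne0$ on $\partial\Pi$. The closed sets
\[
\{\eta:\pm\im H(\xi+i\eta)\ge0\text{ for all }\xi\ge k\},\qquad k=1,2,\dots,
\]
cover $[c_1,c_2]$. By Baire's theorem one of them contains an interval. So $\im H$ has constant sign in some smaller half-strip. Harnack's inequality then gives $|H|\le Ce^{C\xi}$ on its middle line $\eta=\eta_0$.

Along a horizontal segment free of zeros of $H$, the net change of $\arg H$ is at most $(N+1)\pi$ in absolute value. Put
\[
\Lambda(\eta,X)=\int_0^X\log|H(\xi+i\eta)|\,d\xi .
\]
For fixed $X$ this is continuous in $\eta$. By the Cauchy--Riemann equations, $|\partial\Lambda/\partial\eta|\le(N+1)\pi$ for all but finitely many $\eta$. Comparing with $\eta_0$, we get $\Lambda(\eta,X)\le CX^2$ for all $\eta$ and all $X\ge1$.

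Let $q(X)$ be the number of zeros with $\xi\le X$, and put
\[
A(X)=\int_{c_1}^{c_2}\log|H(X+i\eta)|\,d\eta .
\]
The function $A$ is continuous, and the argument principle gives $A'(X)=2\pi q(X)+O(1)$ outside a discrete set. Also $\int_0^XA=\int_{c_1}^{c_2}\Lambda(\eta,X)\,d\eta=O(X^2)$ from above. Since $q$ is nondecreasing, it must be bounded.
\end{proof}

\begin{theorem}\label{thm:flat}
A flat sector contains finitely many ends, and all of them are barriers. Their limits, taken in order and together with the limits on the two sides, form an arithmetic progression. Its difference is nonzero if there are more than $2N$ ends.
\end{theorem}
\begin{proof}
Let $p=v-\alpha u$ be bounded in $\Omega$, and let $b_1,b_2$ be the limits on the sides. Since $p=v$ on $Z$, all ends are barriers. By \eqref{eq:poisson},
\begin{equation}\label{eq:p}
p=b_1+\beta\arg\omega+o(1),\qquad\beta=(b_2-b_1)/\pi .
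\end{equation}
If there are finitely many ends, the progression is given by \eqref{eq:p} and Lemma \ref{lem:rays}. If $b_1=b_2$, all ends have the same limit, so there are at most $2N$. It remains to prove finiteness when $b_1\ne b_2$. We may assume that $b_1<b_2$.

Fix $b_1<c_1<c_2<b_2$. Let $\zeta=\xi+i\eta$ be holomorphic in $\HH$ with $\eta=p$. By \eqref{eq:p} and the gradient estimate for harmonic functions, $d\zeta/d\log\omega\to\beta$ uniformly in each angle $\delta\le\arg\omega\le\pi-\delta$. So $\zeta$ is univalent in the distant part of such an angle. For small $\delta$ the image contains a neighborhood of a half-strip $\Pi=\{\xi\ge\xi_0,\ c_1\le\eta\le c_2\}$, and also a slightly larger half-strip. We regard these as subsets of $\Omega$.

At a zero of $u$ on the line $\eta=c$, the value of $f$ is $(0,c)$. So there are at most $N$ such zeros, and by Lemma \ref{lem:strip} the function $H$ has finitely many zeros in $\Pi$. We may also choose $\xi_0$ so that $Z\cap\partial\Pi$ is finite. An end with limit in $(c_1,c_2)$ has a tail in $\Pi$. Its component either meets $\partial\Pi$, or lies in $\Pi$ and has its zero of $H$ there. Hence only finitely many ends have limits in $(c_1,c_2)$.

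By \eqref{eq:p} the limits are monotone in the order of the ends. So any two ends with limits in $(b_1,b_2)$ bound a flat sector with finitely many ends. Suppose that there are infinitely many ends with limits in $(b_1,b_2)$. One of these sectors then has more than $2N$ ends, and hence a nonzero difference $d$. Every larger one has the same difference, and so has at most $(b_2-b_1)/d$ ends. This is a contradiction. Finally, at most $4N$ ends have limit $b_1$ or $b_2$.
\end{proof}

\section{Essential sectors}\label{sec:ess}

Let $\mathcal E$ be the real vector space of the functions $F_L$ in \eqref{eq:rep}. For an essential sector it has dimension two.

\begin{lemma}\label{lem:trans}
For an essential sector, $\mathcal E$ contains a transcendental function.
\end{lemma}
\begin{proof}
Otherwise $\mathcal E$ has a basis of polynomials of degrees $n>m\ge1$. Let $h_1,h_2$ be the corresponding projections. The bounded terms in \eqref{eq:rep} have gradient $O(1/|\omega|)$ in interior angles. So for $1\le k\le n-1$ there is a curve tending to $\infty$ on which $h_1=0$ and $\arg\omega\to k\pi/n$. On this curve
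\[
h_2=c|\omega|^m\bigl(\sin(mk\pi/n)+o(1)\bigr),\qquad c\ne0,
\]
which is unbounded unless $n$ divides $mk$. That divisibility fails for $k=1$ and cannot hold for two consecutive $k$. By Lemma \ref{lem:ends}, $(n-1)/2\le2N$. By Lemma \ref{lem:rays} the sector has at most $n-1\le4N$ ends, a contradiction.
\end{proof}

\subsection{Functions with nearly constant frequency}
For $E(\omega)=\sum_{k\ge1}a_k\omega^k\not\equiv0$ with real coefficients, put
\[
I(r,E)=\sum a_k^2r^{2k},\qquad \nu(r,E)=\frac r2\,\frac{d}{dr}\log I(r,E).
\]
The \emph{frequency} $\nu(r,E)$ is at least $1$ and is nondecreasing in $r$.

We now work with sequences, and we usually suppress the index $j$. The symbol $o(1)$ refers to $j\to\infty$. Let $\nu=\nu_j\ge1$ either converge or tend to $\infty$. A sequence $E=E_j$ of entire functions as above is \emph{steady with frequency $\nu$} if $I(1,E)=1$ and $\nu(r,E)/\nu\to1$ for each fixed $r>0$.

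\begin{lemma}\label{lem:steady}
Let $E$ be steady with frequency $\nu$.
\begin{enumerate}
\item For fixed $r<r'$ and large $j$, we have $|E|\le C(r'/r)\,(r')^{\nu}$ on $|\omega|\le r$.
\item If $\nu\to\infty$, every fixed open interval of radii contains $r=r_j$ such that $\nu^{-1}\log|E|\ge\log r-o(1)$ on the whole circle $|\omega|=r$.
\item Fix $1<r_1<r_2$ and a compact interval $J$. Suppose that $\nu\to\infty$ or $J\subset(0,\pi)$. Then for $(1+o(1))\nu$ integers $k$ there are sets $P_k\subset\HH$, and there is a branch of $\log E$ which is one-to-one on their union and maps $P_k$ conformally onto
\[
[\nu\log r_1,\nu\log r_2]\times(J+k\pi).
\]
On these sets $\log|\omega|=\nu^{-1}\log|E|+o(1)$ uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $I(r,E)=r^{2\nu(1+o(1))}$, and (1) follows from the Cauchy--Schwarz inequality. If $\nu\to\nu_0<\infty$, every subsequential limit of $E$ has $I(r)=r^{2\nu_0}$. Such a limit is $\pm\omega^{\nu_0}$, and (3) is clear. So let $\nu\to\infty$.

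By (1), any subsequential limit $\varphi$ of $\nu^{-1}\log|E|$ satisfies $\varphi\le\log|\omega|$. Since $I(1,E)=1$, equality holds at a point of the unit circle. By the maximum principle $\varphi=\log|\omega|$. Hence $E$ has $(1+o(1))\nu$ zeros in each fixed disc about $0$, and $o(\nu)$ zeros in each fixed annulus.

Let $z_1,\dots,z_s$ be the zeros in an open annulus which contains the circles under consideration. The functions
\[
\nu^{-1}\Bigl(\log|E|-\sum\log|\omega-z_i|\Bigr)
\]
are harmonic there, so they converge locally uniformly to $\log|\omega|$. On $|\omega|=r$ the sum is at least $\sum\log\bigl|r-|z_i|\bigr|$. The mean of this expression over a fixed interval of $r$ is at least $-Cs=-o(\nu)$. This proves (2).

Let $D(t)$ be the component of $\{|E|<t^\nu\}$ which contains $0$. It is simply connected and symmetric in $\R$. By (1) and (2), $|\omega|=t+o(1)$ on $\partial D(t)$, uniformly for $t$ in compact subsets of $(0,\infty)$. So $E$ maps $D(t)$ properly onto a disc, with degree $(1+o(1))\nu$. The number of critical points in $D(t)$ is one less than the degree. Choose $t\in(1,r_1)$ such that $\partial D(t)$ contains no critical point. Then $D(2r_2)\setminus D(t)$ contains $o(\nu)$ critical points, counted with multiplicity.

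Along the upper half of $\partial D(t)$, the argument of $E$ increases by $(1+o(1))\pi\nu$. From each point of this arc, follow the curve on which $\arg E$ is constant and $|E|$ increases, until $|E|=r_2^\nu$. The curve stays in $D(2r_2)$, and it can be obstructed only by a critical point. A critical point of multiplicity $i$ obstructs at most $i+1$ curves, so $o(\nu)$ curves are obstructed. The others are pairwise disjoint. They do not meet $\R$, on which $E$ is real. Each obstructed curve spoils a bounded number of the intervals $J+k\pi$, and the remaining intervals give the sets $P_k$. A point of one of these curves with $|E|=r^\nu$ lies on $\partial D(r)$, which gives the last assertion.
\end{proof}

We measure area in $\HH$ by $dA/|\omega|^2$. Suppose that $\xi+i\eta$ maps a set conformally onto $[\nu\log r_1,\nu\log r_2]\times J$, and that $\log|\omega|=\xi/\nu+o(1)$ there. Applying the Cauchy--Schwarz inequality on each horizontal segment, we see that its area is at least
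\begin{equation}\label{eq:area}
(|J|-o(1))\,\nu^{-1}\log(r_2/r_1).
\end{equation}

\subsection{Growth in an essential sector}
Define the lower order of a sector to be $\liminf\log\log M(r)/\log r$, where $M(r)$ is the maximum of $|F_1|+|F_2|$ on $|\omega|=r$ and $F_1,F_2$ is a basis of $\mathcal E$.

\begin{theorem}\label{thm:growth}
There is an absolute constant $\epsilon_0>0$ such that every essential sector has lower order at least $\epsilon_0$.
\end{theorem}
\begin{proof}
Suppose not. Then there are essential sectors with lower orders less than $\mu_j$, where $\mu_j\to0$. They belong to functions of valence at most $N_j$.

\emph{Step 1. Choice of scale.}
For one such sector, let $n(r)$ and $m(r)$ be the largest and smallest values of $\nu(r,E)$ over nonzero $E\in\mathcal E$. Both are nondecreasing, and $n(r)\to\infty$ by Lemma \ref{lem:trans}. If $I(1,E)=1$ and $r\ge1$, then $\nu(r,E)\le\frac12\log I(er,E)$. Hence $n(r)\le\log M(er)+C$. For any $K>1$ there are therefore arbitrarily large $R$ with
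\begin{equation}\label{eq:peak}
n(KR)\,m(KR)\le K^{4\mu_j}\,n(R/K)\,m(R/K).
\end{equation}
Indeed, otherwise $n(r)^2\ge n(r)m(r)\ge cr^{2\mu_j}$ for all large $r$.

Choose $K=K_j\to\infty$ with $\mu_j\log K_j\to0$. Take $R$ in \eqref{eq:peak} so large that $n(R/K)\ge jN_j$ and $\sup|g_L|\le I(R,F_L)^{1/2}$ for all $L$. Rescale $\omega$ so that $R=1$, and write $n=n(1/K)$, $m=m(1/K)$. Then $n\to\infty$ and $N_j=o(n)$. By \eqref{eq:peak},
\[
n(K)=(1+o(1))n,\qquad m(K)=(1+o(1))m .
\]
Passing to a subsequence, we may assume that $m$ converges or tends to $\infty$, and that one of two cases holds.
\begin{enumerate}
\item[(A)] $m\le\theta n$ for a fixed $\theta<1$.
\item[(B)] $m/n\to1$.
\end{enumerate}

Let $U\in\mathcal E$ have the largest frequency at radius $1/K$, and normalize it by $I(1,U)=1$. Then $U$ is steady with frequency $n$. In case (A), let $V$ be a normalized element with the smallest frequency at radius $K$. In case (B), every normalized sequence from $\mathcal E$ is steady with frequency $n$, and we take $V$ normalized and orthogonal to $U$ for the quadratic form $I(1,\cdot)$. In both cases $V$ is steady with frequency $m$ and is independent of $U$.

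For the rest of this proof, $u$ and $v$ denote the projections which belong to $U$ and $V$. Thus the map $(u,v)$ has valence at most $N_j$ in $\HH$, and
\[
|u-\im U|\le1,\qquad |v-\im V|\le1 .
\]

\emph{Step 2. Long rectangles on which $u$ has one sign.}
Fix $\rho>2$, to be chosen below. Apply Lemma \ref{lem:steady}(3) to $U$, with $J=[-\pi,2\pi]$ and radii $3/2$ and $2\rho$. On $P_k$ write $u=\im(U+B)$, where $B$ is holomorphic, $|\im B|\le1$, and $\re B$ vanishes at the center. Use the coordinate $\log U$. At distance at least $1$ from the boundary of the rectangle we have $B'=O(1)$ and $B=O(n)$, while $|U|\ge(3/2)^n$. So there
\[
\zeta=\xi+i\eta=\log(U+B)-k\pi i
\]
differs from $\log U-k\pi i$ by $o(1)$ in $C^1$. Hence $\zeta$ maps a subset $T_k$ of $P_k$ conformally onto
\[
[\xi_1,\xi_2]\times[0,\pi],\qquad \xi_1=n\log2,\quad\xi_2=n\log\rho .
\]
On $T_k$ we have $u=(-1)^ke^\xi\sin\eta$ and $\log|\omega|=\xi/n+o(1)$. The upper sides of the $T_k$ are pairwise disjoint, and so are the lower sides. The interiors are also disjoint: this is clear for indices differing by at least two, and $u$ has opposite signs in $T_k$ and $T_{k+1}$.

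Let $A$ be one more than the maximum of $|v|$ over all the left sides. Let $A'$ be the maximum over all the right sides. If $|v|$ exceeds $2A$ on a horizontal side, then $(u,v)$ takes one of the two values $(0,\pm2A)$ on that side. This happens for at most $4N_j$ of the $T_k$, and we discard them. There remain $(1+o(1))n$ rectangles.

On each of these, separate the boundary values of $v$ on the right side from those on the other three. This gives
\begin{equation}\label{eq:modes}
v=h+\sum_{i\ge1}c_i\,\frac{\sinh i(\xi-\xi_1)}{\sinh i(\xi_2-\xi_1)}\,\sin i\eta,
\qquad |h|\le2A,\quad|c_i|\le2A' ,
\end{equation}
where $i$ is a summation index. The $i$th term is at most $2A'e^{i(\xi-\xi_2)}$ in absolute value.

\emph{Step 3. Case (A).}
By Lemma \ref{lem:steady}(1) we have $2A+1\le C_13^m$ and $A'\le C_1(2\rho)^m$, with an absolute constant $C_1\ge1$. Put $r_3=24C_1$. Choose $\rho>2r_3$ so large that $(2\rho)^\theta r_3/\rho<1$. For $\xi\le n\log r_3$, the series in \eqref{eq:modes} is
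\[
O\bigl((2\rho)^{\theta n}(r_3/\rho)^n\bigr)=o(1).
\]
So $|v|\le C_13^m$ on the parts of the rectangles where $n\log(r_3/2)\le\xi\le n\log r_3$. By \eqref{eq:area} these parts have total area at least $(\pi-o(1))\log2$.

Now apply Lemma \ref{lem:steady}(3) to $V$, with $J=[\pi/6,5\pi/6]$ and radii $r_3/2$ and $r_3$. The resulting sets have total area at least $(2\pi/3-o(1))\log2$. On them
\[
|v|\ge\tfrac12(12C_1)^m-1>C_13^m .
\]
So the two families are disjoint. But both lie in the half-annulus $r_3/2-o(1)\le|\omega|\le r_3+o(1)$, whose area is $(\pi+o(1))\log2$. This is a contradiction.

\emph{Step 4. Case (B).}
Take $\rho=8$. Then $A\le2^{n+o(n)}$ and $A'\le8^{n+o(n)}$. Fix one of the remaining rectangles. The first term of the series in \eqref{eq:modes} has the form
\[
\alpha u+O(A'e^{\xi_1-\xi_2}),\qquad |\alpha|=O(A'e^{-\xi_2})\le e^{o(n)},
\]
with $\alpha$ a real constant. The error here is at most $2^{n+o(n)}$. For $\xi\le n\log4$ the sum of the other terms is $O(A'4^{-n})$, which is also at most $2^{n+o(n)}$. So $W=V-\alpha U$ satisfies $|\im W|\le2^{n+o(n)}$ on this half of the rectangle.

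The gradient estimate gives $|dW/d\zeta|\le2^{n+o(n)}$ on the segment
\[
\eta=\pi/2,\qquad \xi_1+1\le\xi\le n\log4-1 .
\]
At its left endpoint $|W|\le2^{n+o(n)}$, by Lemma \ref{lem:steady}(1). Hence $|W|\le2^{n+o(n)}$ along the whole segment, which joins $|\omega|=2+o(1)$ to $|\omega|=4+o(1)$.

On the other hand, $I(1,W)=1+\alpha^2\ge1$, and $W/I(1,W)^{1/2}$ is steady with frequency $n$. By Lemma \ref{lem:steady}(2), $|W|\ge3^{n-o(n)}$ on a whole circle with radius between $3$ and $7/2$. The segment crosses this circle, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dca}
If an admissible line has $q$ pairwise disjoint essential sectors, then $q\le2\mu(f)/\epsilon_0$.
\end{corollary}
\begin{proof}
Take the bases on a common circle. In the notation of Theorem \ref{thm:ahlfors}, $\sum\theta_i(t)\le2\pi$, and so $\sum1/\theta_i(t)\ge q^2/(2\pi)$. Hence for each large $r$, in at least one of the sectors, $|\omega|>cr^{q/2}$ on $\sigma(r)$. Here $c>0$ does not depend on $r$.

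The half-disc $|\omega|\le cr^{q/2}$ then lies in the bounded part of the sector cut off by $\sigma(r)$. Since $f$ is bounded on the sides and the base, the maximum principle gives $|f|\le M(r,f)+C$ on that part. By \eqref{eq:rep} and symmetry, $|\im F_L|\le C\,M(r,f)$ on the disc $|\omega|\le cr^{q/2}$, for $L$ in a fixed basis. The same bound, with another constant, holds for $|F_L|$ on the disc of half the radius. Theorem \ref{thm:growth} now gives $\log M(r,f)\ge r^{q\epsilon_0/2-o(1)}$.
\end{proof}

\section{The cluster set of a function of finite lower order}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $f$ be harmonic in $\C$, with finite valence and finite lower order $\mu$. Then $C(f)$ is the union of finitely many lines and at most $2+4\mu/\epsilon_0$ progressions of lines. At least one progression occurs if and only if $f$ is not a polynomial.
\end{theorem}
\begin{proof}
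Let $\ell$ be an admissible line with infinitely many barriers. Remove one barrier, so that the rest are linearly ordered. Let $k(\gamma)$ be the largest number of pairwise disjoint essential sectors whose sides precede or equal $\gamma$. The function $k$ is nondecreasing, and it is at most $2\mu/\epsilon_0$ by Corollary \ref{cor:dca}. Its level sets are intervals of the order, which we call \emph{runs}. If the sector from $\gamma$ to a later barrier $\gamma'$ is essential, then $k(\gamma')>k(\gamma)$. So a sector with both sides in one run is not essential.

Consider an infinite run. Any finite part of it lies between two of its barriers which enclose more than $4N$ ends. The sector they bound is flat. By Theorem \ref{thm:flat}, the run is ordered like an interval of $\mathbb Z$, and its limits $b(\gamma)$ form an arithmetic progression with nonzero difference. Any two of these flat sectors lie in a third. So a single function $p=v-\alpha u$ is bounded in each of them.

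There are finitely many runs. Hence the hypothesis of Lemma \ref{lem:chords} holds for every admissible line, and $C(f)$ is a locally finite union of lines. Now choose $\ell$ parallel to none of these lines. Let $\gamma$ belong to an infinite run, and suppose that it is neither the first nor the last barrier of the run. By Lemma \ref{lem:chords}(2), $p$ is bounded on $\lambda(\gamma)$. Therefore
\[
\lambda(\gamma)=\{v-\alpha u=b(\gamma)\}.
\]
So each infinite run contributes one or two progressions and at most one further line. The other barriers are finite in number. Since there are at most $1+2\mu/\epsilon_0$ runs, the first assertion follows. The second is Theorem \ref{thm:poly}.
\end{proof}

Both of the transcendental examples with nontrivial partition that Neumann considers after her necessary condition in \cite[Section 5]{Neu1} have the form $z+\re h(z)$. For such a function one projection is a polynomial. This is not forced even by valence two.

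\begin{example}\label{ex:grid}
$f=u+iv$, where $u=e^x\cos y-y$ and $v=e^{-x}\sin y+y$.

If $f(x+iy)=a+ib$, then
\begin{equation}\label{eq:grid}
\tfrac12\sin2y+(y+a)(y-b)=0 .
\end{equation}
The left side has second derivative $2-2\sin2y$, so it is strictly convex in $y$. Each root determines at most one $x$, since $\cos y$ and $\sin y$ do not vanish together. Thus $\Val(f)\le2$. No projection is a polynomial.

If $f$ stays bounded while $z\to\infty$, then $y$ stays bounded by \eqref{eq:grid}. As $x\to+\infty$ we need $\cos y\to0$, and then $u$ can have any limit. As $x\to-\infty$ we need $\sin y\to0$, and then $v$ can have any limit. So $C(f)$ is the square grid
\[
\{u\in\pi\mathbb Z\}\cup\{v\in\tfrac\pi2+\pi\mathbb Z\}.
\]
\end{example}

\section{Finite valence and infinite order}

We use a classical entire function which is bounded outside a half-strip \cite[Part III, Problems 158--160]{PS}. For $\pi/2<h<3\pi/2$, let $\Gamma_h$ be the clockwise boundary of $\Pi_h=\{x>0,\ |y|<h\}$, and put
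\[
t_h(z)=\frac1{2\pi i}\int_{\Gamma_h}\frac{\exp(e^s)}{s-z}\,ds .
\]
There is an entire function $\Phi$, independent of $h$, which equals $t_h$ outside $\overline{\Pi_h}$ and equals $\exp(e^z)+t_h$ in $\Pi_h$. The substitution $\sigma=e^s$ turns $\int_{\Gamma_h}\exp(e^s)\,ds$ into Hankel's integral $\int e^\sigma d\sigma/\sigma=2\pi i$. Also, $\exp(e^s)$ decays faster than any power on $\Gamma_h$. So, at distance at least $1/10$ from $\Gamma_h$,
\begin{equation}\label{eq:tail}
t_h^{(k)}(z)=\Bigl(\frac d{dz}\Bigr)^k\Bigl(-\frac1z\Bigr)+O(|z|^{-k-2})\qquad(k=0,1,2,\dots).
\end{equation}

\begin{theorem}\label{thm:infinite}
Let $u=y+\re\Phi(z)$ and $v=e^x\sin y$. Then $f=u+iv$ is harmonic in $\C$ and has finite valence, and $M(r,f)\ge\exp(e^r)-1$ for large $r$.
\end{theorem}
\begin{proof}
The growth estimate follows from \eqref{eq:tail} on the positive real axis. Fix $(a,b)$. We count the solutions of $u=a$, $v=b$ in three regions.

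\emph{Inside the half-strip.}
Consider $x\ge x_0$, $|y|\le0.9\pi$, with $x_0$ large. Use the coordinate $\zeta=\xi+i\eta=e^z$. Then
\[
v=\eta,\qquad u=e^\xi\cos\eta+\im G,\qquad G=z+it_\pi(z).
\]
The line $\eta=b$ meets the region in at most two intervals. With primes denoting $d/d\zeta$, we have $u_\xi-u_{\xi\xi}=\im(G'-G'')$. By \eqref{eq:tail},
\[
G'-G''=e^{-z+\sigma(z)},\qquad\sigma=iz^{-2}+O(|z|^{-3}),\qquad d\sigma/dz=O(|z|^{-3}).
\]
So $u_\xi-u_{\xi\xi}$ vanishes exactly where $y=\im\sigma$. This is a curve $y=\psi(x)$, with $\psi=x^{-2}+O(x^{-3})$ and $d\psi/dx=O(x^{-3})$. Along it $v=e^x\sin\psi(x)$ is strictly increasing. Thus $u_\xi-u_{\xi\xi}$ has at most one zero on the line $\eta=b$. Apply Rolle's theorem to $u-a$ and then to $e^{-\xi}u_\xi$, on each interval. We get at most $5$ solutions.

\emph{Outside the half-strip.}
Use \eqref{eq:tail} with $h=0.6\pi$, and put $\omega=z+i\Phi(z)$, so that $u=\im\omega$. For large $R$ let
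\[
D=\{|\omega|>R\}\setminus\{\re\omega\ge0,\ |\im\omega|\le0.8\pi\}.
\]
By Rouch\'e's theorem, each $\omega\in D$ comes from exactly one $z=\omega+\tau(\omega)$ with $|\tau|<1/10$. Every sufficiently large $z$ outside the first region arises in this way. The line $\im\omega=a$ meets $D$ in at most two intervals. Along it the derivative of $v=\im e^{\omega+\tau}$ has the sign of $\sin(a+\im s)$, where $s=\tau+\log(1+\tau')$. By \eqref{eq:tail},
\[
s=O(|\omega|^{-1}),\qquad s'=-i\omega^{-2}+O(|\omega|^{-3}),\qquad s''=2i\omega^{-3}+O(|\omega|^{-4}).
\]
So $\im s'$ can vanish only where $|\arg\omega|$ is within $1/10$ of $\pi/4$ or $3\pi/4$. These conditions define at most two intervals of the line, and $\im s''\ne0$ on them. Hence $\im s'$ has at most two zeros on the line. Since $|s|<1$, the derivative of $v$ vanishes only where $\im s$ takes one particular value. By Rolle's theorem this happens at most $4$ times. So there are at most $6$ solutions.

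\emph{The remaining compact set.}
Suppose that a closed disc contains infinitely many solutions. Then they accumulate along one of the analytic curves which make up $\{u=a\}$, and $v=b$ on that whole curve. The curve is unbounded, which contradicts the first two counts. So the fibers of $f$ in the disc are finite, and the number of points in them is bounded independently of $(a,b)$.
\end{proof}

The formulas in this proof also give the cluster set. It consists of the line $v=0$, the lines $u=k\pi$ with $k\ne0$, and the lines $v=\pi/2+k\pi$. So it has the form described in Theorem \ref{thm:main}, although the order is infinite.

The hypothesis on the lower order was used only to exclude infinitely many disjoint essential sectors. We expect that finite valence alone excludes them.

\bigskip\noindent
\textbf{Conjecture.}
\emph{The cluster set of every entire harmonic function of finite valence is a union of finitely many lines and finitely many progressions of lines.}

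\end{document}
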